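\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\id}{\mathrm{id}}
\newcommand{\YD}{\mathscr{Y}}

\title[Regularity of involutory PI Hopf algebras in characteristic zero]
{Involutory Noetherian PI Hopf algebras in characteristic zero are regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a Noetherian Hopf algebra which satisfies a polynomial identity, over a field of characteristic zero. We prove that if the antipode of $H$ is an involution, then (a)~$H$ has finite global dimension, (b)~$H$ is semiprime, and (c)~$H$ is a finite module over its center. This contains both Cartier's smoothness theorem for algebraic groups and the semisimplicity of finite-dimensional involutory Hopf algebras. Wu and Zhang obtained (a) in 2002 for affine $H$, taking (b) or (c) as a hypothesis. The proof rests on two further results: (1)~over any involutory Hopf algebra in characteristic zero, an extension of the trivial module in the category of finite-dimensional Yetter--Drinfeld modules has tensor-nilpotent class; (2)~over any Noetherian PI Hopf algebra, every surjection from a finite-dimensional module onto the trivial module is dominated by a surjection of finite-dimensional Yetter--Drinfeld modules.
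\end{abstract}

\maketitle

\section{Introduction: background and main theorems}\label{Sec:intro}

The subject of this paper is the global dimension of Hopf algebras whose antipode is an involution. They need not be commutative, cocommutative or finite-dimensional. The regularity theorem is stated in Section \ref{S1.1}, and the two theorems from which it follows are stated in Sections \ref{S1.2} and \ref{S1.4}.

\subsection{Regularity of involutory Hopf algebras}\label{S1.1}
Fix a base field $k$. For a Hopf algebra $H$ over $k$ we write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, $\varepsilon$ and $S$ for the coproduct, the counit and the antipode. We call $H$ \emph{involutory} if $S^2=\id$. Modules are left modules, and $k$ also stands for the trivial module. An algebra is \emph{Noetherian} if it is so on both sides, \emph{affine} if it is finitely generated, \emph{PI} if it satisfies a polynomial identity, and \emph{regular} if it has finite global dimension.

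In characteristic zero, there are two classical regularity theorems for involutory Hopf algebras. By Cartier's theorem, an affine commutative Hopf algebra is reduced and regular; see \cite[Chapter 11]{Wa}. By work of Larson and Radford \cite{L,LR1,LR2}, a finite-dimensional Hopf algebra is semisimple if and only if it is involutory. Both classes consist of Noetherian PI Hopf algebras, whose homological study was begun by Brown and Goodearl \cite{BG}. For such a Hopf algebra $H$ consider the conditions:
\begin{itemize}
\item[(a)] $H$ is regular;
\item[(b)] $H$ is semiprime;
\item[(c)] $H$ is a finite module over its center.
\end{itemize}

Suppose that $H$ is affine. It is known from \cite{WZ2} and \cite{SZ} that (a) implies (b) and (c); see \cite[Section 4.3]{B}. In the other direction, Wu and Zhang \cite{WZ1} proved that when $H$ is involutory and $\operatorname{char}k=0$, each of (b) and (c) implies (a); see also \cite[Section 7.1]{B} and \cite[Theorem 2.6 (b)]{G}. This left open whether the three conditions, which are thus equivalent, actually hold. Note that in the two classical theorems, (b) is the essential part of the conclusion. The problem is also the involutory, characteristic-zero case of Brown's question \cite[Question C (i)]{B}, which asks for (c). Our first theorem solves it.

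\begin{theorem}\label{T1}
If $\operatorname{char}k=0$, every involutory Noetherian PI Hopf algebra $H$ satisfies Conditions (a)--(c). More precisely, the global dimension of $H$ equals its Gelfand--Kirillov dimension, and $H$ is a finite direct product of prime algebras.
\end{theorem}

The hypotheses pass to quotient Hopf algebras, so every Hopf ideal of such an $H$ is semiprime.

\begin{rem}\label{Rhyp}
\begin{itemize}
\item[(1)] In characteristic $p>0$, the commutative Hopf algebra $k[T]/(T^p)$ with $T$ primitive satisfies neither (a) nor (b).
\item[(2)] Without $S^2=\id$, each of the conditions can fail in characteristic zero. Sweedler's four-dimensional Hopf algebra satisfies neither (a) nor (b), and the example of Gelaki and Letzter \cite[Remark 3.9]{GL} does not satisfy (c).
\item[(3)] Huang, Tang, Wang and Zhang \cite[Corollary 0.3]{HTWZ} have recently shown that Noetherian PI Hopf algebras are affine. We use their theorem only to omit the word ``affine'' from Theorems \ref{T1} and \ref{T3}.
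\item[(4)] We do not know whether involutory Noetherian Hopf algebras in characteristic zero are regular in the absence of a polynomial identity.
\end{itemize}
\end{rem}

Theorem \ref{T1} is deduced in Section \ref{Sec4} from the next two theorems.

\subsection{Nilpotence of Yetter--Drinfeld extensions}\label{S1.2}
A \emph{Yetter--Drinfeld module} over $H$ is a module $Y$ with a left coaction $\delta(y)=y_{(-1)}\otimes y_{(0)}$ such that
\[
\delta(hy)=h_{(1)}y_{(-1)}S(h_{(3)})\otimes h_{(2)}y_{(0)},\quad h\in H,\ y\in Y;
\]
see \cite[Section 10.6]{Mo}. Let $\YD$ denote the category of finite-dimensional Yetter--Drinfeld modules. Its unit object is $k$.

The tensor product over $k$ is exact, so it is defined on the derived category of $H$-modules. A class $\xi\in\Ext^r_H(k,M)$ is a morphism $k\to M[r]$ in that category, and it has tensor powers $\xi^{\otimes n}\in \Ext^{rn}_H(k,M^{\otimes n})$. The second theorem needs no finiteness assumption on $H$.

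\begin{theorem}\label{T2}
Let $H$ be an involutory Hopf algebra, and assume $\operatorname{char}k=0$. Let
\begin{equation}\label{Eext}
0\to W\longrightarrow Y\overset{p}{\longrightarrow} k\to 0
\end{equation}
be an exact sequence in $\YD$, with class $\xi\in\Ext^1_H(k,W)$. Then $\xi^{\otimes n}=0$ for all $n>\dim W$.
\end{theorem}

The proof occupies Section \ref{Sec2}.

\subsection{Background around the trace arguments}\label{S1.3}
Let $H$ be involutory in characteristic zero. If a non-zero finite-dimensional module $X$ has finite projective dimension, then $H$ is regular, because the trace splits $k$ off from $X\otimes X^*$. For finite-dimensional $H$ one takes $X=H$. In general it is not clear how to construct such an $X$ before one knows that the center is large. Theorem \ref{T2} allows us to do without it: we only need $Y\to k$ to kill one cohomology class; see Proposition \ref{Pcrit}.

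If the braiding of $W$ were a symmetry, Theorem \ref{T2} would come down to the fact that $\xi^{\otimes n}$ is alternating, together with the vanishing of high exterior powers. We show that, once superfluous direct summands of $Y$ are removed, the braiding is a symmetry modulo negligible morphisms. The tools are borrowed from the theory of tensor categories. They are the traces of double braidings, as in M\"uger's work on modular categories \cite{Mu}; negligible morphisms, as in Barrett and Westbury \cite{BW}; and Deligne's computation of the trace of the antisymmetrizer \cite[Section 7]{D}. Related braided categories with unipotent double braiding were studied by Etingof and Gelaki \cite{EG}. The passage from tensor nilpotence to finite projective dimension is in the spirit of Mathew's descendability \cite{Ma}. We prove directly what we need of these techniques.

\subsection{Yetter--Drinfeld modules over PI Hopf algebras}\label{S1.4}
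To apply Theorem \ref{T2} one needs sufficiently many objects in $\YD$. The third theorem supplies them. It holds in any characteristic and does not assume $S^2=\id$.

\begin{theorem}\label{T3}
Let $H$ be a Noetherian PI Hopf algebra, and let $f:V\to k$ be a surjective map of finite-dimensional $H$-modules. Then there exist an object $Y$ of $\YD$ and an $H$-linear map $g:Y\to V$ such that $f\circ g:Y\to k$ is a surjective morphism of $\YD$.
\end{theorem}

This is proved in Section \ref{Sec3}, by splitting off the locally finite part of an adjoint representation over the classical quotient ring of $H$. The main external input is the theorem of Wu and Zhang \cite{WZ2} that $H$ is Gorenstein and has an Artinian quotient ring.

\section{Proof of Theorem \ref{T2}}\label{Sec2}

In this section $H$ is involutory and $\operatorname{char}k=0$. For an extension field $K$ of $k$ and a module $M$, the base change map
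\[
\Ext^n_H(k,M)\to\Ext^n_{H\otimes K}(K,M\otimes K)\simeq \Ext^n_H(k,M\otimes K)
\]
is injective, since $M$ is a direct summand of $M\otimes K$. It is compatible with tensor powers. We therefore assume throughout the section that $k$ is algebraically closed.

\subsection{Traces and the twist}\label{S2.1}
The category $\YD$ is braided by
\[
c_{X,Z}:X\otimes Z\to Z\otimes X,\quad c_{X,Z}(x\otimes z)=x_{(-1)}z\otimes x_{(0)}.
\]
We write $m_{X,Z}=c_{Z,X}\circ c_{X,Z}$ for the double braiding.

The left and the right dual of $X\in\YD$ are both carried by the dual space $X^*$, and the formulas for their structures differ only by the exchange of $S$ and $S^{-1}$. They coincide here. Hence the usual evaluation and coevaluation maps, in either order of the factors, are morphisms of $\YD$. It follows that for $f\in\End_{\YD}(X\otimes Z)$ the partial traces
\[
\tr^r(f)=(\id\otimes\tr_Z)(f)\in\End(X),\quad \tr^{\ell}(f)=(\tr_X\otimes\id)(f)\in\End(Z)
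\]
are morphisms of $\YD$. All traces in this paper are the ordinary traces of linear algebra.

Put $\theta_X=\tr^r(c_{X,X})$, so that $\theta_X(x)=x_{(-1)}x_{(0)}$. This is a morphism of $\YD$, natural in $X$. It satisfies the usual identity of a twist,
\begin{equation}\label{Etwist}
\theta_{X\otimes Z}=m_{X,Z}\circ(\theta_X\otimes\theta_Z).
\end{equation}
Indeed, $\theta$ is colinear and $S(x_{(-1)})\theta_X(x_{(0)})=x$, whence
\[
\begin{split}
m_{X,Z}(\theta_X(x)\otimes\theta_Z(z))
&=x_{(-3)}z_{(-1)}S(x_{(-1)})\theta_X(x_{(0)})\otimes x_{(-2)}\theta_Z(z_{(0)})\\
&=x_{(-2)}z_{(-2)}x_{(0)}\otimes x_{(-1)}z_{(-1)}z_{(0)}=\theta_{X\otimes Z}(x\otimes z).
\end{split}
\]

On a tensor power $Z^{\otimes n}$, let $\sigma_i$ be the braiding of the $i$-th and $(i+1)$-st factors, and put
\[
\gamma_n=c_{Z,Z^{\otimes(n-1)}}=\sigma_{n-1}\cdots\sigma_2\sigma_1,\qquad \gamma_1=\id.
\]

\begin{lemma}\label{Ltrace}
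For $X,Z\in\YD$ and $n\ge1$ we have
\[
\tr\big(m_{X,Z^{\otimes n}}\circ(\id_X\otimes\gamma_n)\big)=\tr\big(m_{X,Z}^n\circ(\id_X\otimes\theta_Z^{n-1})\big).
\]
In particular, $\tr(\gamma_n)=\tr(\theta_Z^{n-1})$.
\end{lemma}

\begin{proof}
We omit identity factors from the notation. Put $\beta_n=m_{X,Z^{\otimes n}}\gamma_n$ and $\tau=m_{X,Z}$, and let $\theta$ be $\theta_Z$ acting on the first copy of $Z$. By naturality, $\tau$ and $\theta$ commute.

Let $n\ge 2$. The standard generators $a,b$ of the braid group on three strands satisfy $(ab^2a)b=a^2ba^2$. Applied to the three objects $X$, $Z$, $Z^{\otimes(n-1)}$, this relation reads
\[
\beta_n=m_{X,Z^{\otimes(n-1)}}\,\gamma_n\,\tau=m_{X,Z^{\otimes(n-1)}}\,\sigma_{n-1}\,\gamma_{n-1}\,\tau.
\]
In the last product only $\sigma_{n-1}$ involves the $n$-th copy of $Z$. The partial trace over that copy turns $\sigma_{n-1}$ into $\theta_Z$ acting on the $(n-1)$-st copy. By naturality of $\gamma_{n-1}$, this can be moved to the right of $\gamma_{n-1}$, where it acts on the first copy. So the partial trace of $\beta_n$ is $\beta_{n-1}\theta\tau$, and
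\[
\tr(\beta_n(\theta\tau)^j)=\tr(\beta_{n-1}(\theta\tau)^{j+1}),\quad j\ge0.
\]
As $\beta_1=\tau$, we obtain $\tr(\beta_n)=\tr(\tau^n\theta^{n-1})$. The last assertion is the case $X=k$.
\end{proof}

\subsection{Unipotence of the double braiding}\label{S2.2}
In this subsection we are given the sequence \eqref{Eext}, and we assume that $Y$ is \emph{indecomposable} in $\YD$. Put $w=\dim W$.

\begin{lemma}\label{Lblock}
We have the following.
\begin{itemize}
\item[(1)] $\theta_W$ is unipotent.
\item[(2)] For all $X\in\YD$ and $f\in\End_{\YD}(X)$,
\[
\tr\big(m_{W,X}\circ(\id_W\otimes f)\big)=w\tr(f).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be a natural endomorphism of the identity functor of $\YD$, and regard $\nu_k$ as a scalar. Since $p\circ(\nu_Y-\nu_k\id)=0$, the endomorphism $\nu_Y-\nu_k\id$ is not invertible. By Fitting's Lemma it is nilpotent. Hence its restriction $\nu_W-\nu_k\id$ is nilpotent. Taking $\nu=\theta$ proves (1).

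Next fix $X$ and take $\nu_Z=\tr^r(m_{Z,X})$, for which $\nu_k=\dim X$. We get
\begin{equation}\label{ESmatrix}
\tr(m_{W,X})=\tr(\nu_W)=w\dim X,\quad X\in\YD.
\end{equation}

Now consider the other partial trace $\mu_X=\tr^{\ell}(m_{W,X})$, which is natural in $X$. If $X$ is simple, then $\mu_X$ is a scalar by Schur's Lemma. This scalar is $w$, by \eqref{ESmatrix} and since $\dim X\ne0$ in $k$. For arbitrary $X$, naturality along a composition series shows that $\mu_X-w\,\id$ is nilpotent. It commutes with $f$, again by naturality. So $\tr(\mu_Xf)=w\tr(f)$, which is (2).
\end{proof}

\begin{prop}\label{Punip}
The operators $m_{W,W}$ and $\theta_{W\otimes W}$ are unipotent.
\end{prop}

\begin{proof}
The operator $\id\otimes\theta_W$ is unipotent and commutes with $m_{W,W}$. Using Lemma \ref{Ltrace}, and then Lemma \ref{Lblock} (2) for $X=W^{\otimes n}$, we find for every $n\ge1$ that
\[
\begin{split}
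\tr(m_{W,W}^n)&=\tr\big(m_{W,W}^n\circ(\id\otimes\theta_W^{n-1})\big)
=\tr\big(m_{W,W^{\otimes n}}\circ(\id\otimes\gamma_n)\big)\\
&=w\tr(\gamma_n)=w\tr(\theta_W^{n-1})=w^2.
\end{split}
\]
By Newton's identities, $m_{W,W}$ has the same characteristic polynomial as the identity of $W\otimes W$. By \eqref{Etwist}, $\theta_{W\otimes W}$ is a product of commuting unipotent operators.
\end{proof}

For each element $s$ of the symmetric group $\mathfrak{S}_n$, choose an expression of $s$ as a product of transpositions $(i,i+1)$, and let $\widetilde{s}$ be the corresponding product of the $\sigma_i$. Define
\begin{equation}\label{Eanti}
A_n=\frac{1}{n!}\sum_{s\in\mathfrak{S}_n}\sgn(s)\,\widetilde{s}\ \in\ \End_{\YD}(W^{\otimes n}).
\end{equation}

\begin{prop}\label{Panti}
If $n>w$, then $A_n$ is nilpotent.
\end{prop}

\begin{proof}
For $X\in\YD$ let
\[
\mathcal{N}(X)=\{\,f\in\End_{\YD}(X)\mid \tr(fg)=0\ \text{for all}\ g\in\End_{\YD}(X)\,\},
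\]
and write $\equiv$ for congruence modulo this two-sided ideal. Every central nilpotent element of $\End_{\YD}(X)$ lies in $\mathcal{N}(X)$. Moreover, $f\equiv0$ implies $\id_{X'}\otimes f\otimes\id_{X''}\equiv0$ for all $X',X''\in\YD$, because partial traces of morphisms are morphisms.

The twist is central by naturality. Thus $\theta_W\equiv\id$ and $\theta_{W\otimes W}\equiv\id$, by Lemma \ref{Lblock} (1) and Proposition \ref{Punip}. By \eqref{Etwist} we get $m_{W,W}\equiv\id$, and so $\sigma_i^2\equiv\id$ on $W^{\otimes n}$. Therefore $s\mapsto\widetilde{s}$ induces an algebra map
\[
k\mathfrak{S}_n\to\End_{\YD}(W^{\otimes n})/\mathcal{N}(W^{\otimes n}).
\]
The trace is well defined on the target, so $s\mapsto\tr(\widetilde{s})$ is a class function. If $s$ has $z(s)$ cycles, of lengths $\ell_1,\dots,\ell_{z(s)}$, then the image of a conjugate of $s$ is represented by $\gamma_{\ell_1}\otimes\dots\otimes\gamma_{\ell_{z(s)}}$. Each $\gamma_\ell$ has trace $\tr(\theta_W^{\ell-1})=w$, whence $\tr(\widetilde{s})=w^{z(s)}$.

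The class of $A_n$ is the image of an idempotent of $k\mathfrak{S}_n$. So for all $j\ge1$,
\[
\tr(A_n^j)=\tr(A_n)=\frac{1}{n!}\sum_{s\in\mathfrak{S}_n}\sgn(s)\,w^{z(s)}=\binom{w}{n}=0.
\]
In characteristic zero this forces $A_n$ to be nilpotent.
\end{proof}

\subsection{Completion of the proof}\label{S2.3}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose an indecomposable direct summand $Y_0$ of $Y$ in $\YD$ on which $p$ is non-zero, and put $W_0=W\cap Y_0$. Then $\xi$ is the image under $W_0\hookrightarrow W$ of the class of $0\to W_0\to Y_0\to k\to0$. So we may suppose that $Y$ is indecomposable.

Let $C$ be the complex $W\to Y$, placed in degrees $-1$ and $0$. We have the quasi-isomorphism $p:C\to k$ and the projection $q:C\to W[1]$, and up to sign
\[
\xi^{\otimes n}=q^{\otimes n}\circ(p^{\otimes n})^{-1}
\]
in the derived category. Since the differential of $C$ is a morphism of $\YD$, the rule $x\otimes y\mapsto(-1)^{|x||y|}c(x\otimes y)$ defines a chain automorphism of $C\otimes C$. Let $\widehat{\sigma}_i$ be this automorphism acting on the $i$-th and $(i+1)$-st factors of $C^{\otimes n}$. Then
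\[
p^{\otimes n}\circ\widehat{\sigma}_i=p^{\otimes n},\qquad q^{\otimes n}\circ\widehat{\sigma}_i=-\sigma_i\circ q^{\otimes n}.
\]
By the first equation, $\widehat{\sigma}_i$ is the identity in the derived category. By the second, $\sigma_i$ sends $\xi^{\otimes n}\in\Ext_H^n(k,W^{\otimes n})$ to its negative. Hence the operator $A_n$ of \eqref{Eanti} fixes $\xi^{\otimes n}$. For $n>\dim W$ it is nilpotent by Proposition \ref{Panti}, and so $\xi^{\otimes n}=0$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{Sec3}

In this section $k$ is an arbitrary field, and $H$ is a Noetherian PI Hopf algebra. An ideal of finite codimension is called \emph{cofinite}.

\subsection{Results quoted from the literature}\label{S3.1}
The algebra $H$ is affine by \cite[Corollary 0.3]{HTWZ}, and so its antipode is bijective by \cite{Sk}. We use the following facts.

\begin{itemize}
\item[(I)] Every simple $H$-module is finite-dimensional, and $H$ has finite classical Krull dimension. This holds for all affine PI algebras; see \cite[Section 13.10]{MR}.
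\item[(II)] Let $P$ be a prime ideal of $H$. The ring $Q(H/P)$ obtained by inverting the non-zero central elements of $H/P$ is simple, and it is finite-dimensional over its center, which is the fraction field of the center of $H/P$. This is Posner's Theorem \cite[Theorem 13.6.5]{MR}.
\item[(III)] A finitely generated $H$-module with essential socle has finite length. This is Jategaonkar's theorem \cite{J} for fully bounded Noetherian rings, which include Noetherian PI rings; see \cite[Chapter 9]{GW} and \cite[Section 13.6]{MR}.
\item[(IV)] $H$ has finite injective dimension on both sides, the space $\bigoplus_i\Ext^i_H(k,H)$ is one-dimensional, and $H$ has a two-sided classical quotient ring $Q$ which is Artinian \cite[Theorems 0.1 and 0.2]{WZ2}.
\end{itemize}

As for any Noetherian order in an Artinian ring, $Q$ modulo its radical is the product of the rings $Q(H/P)$, where $P$ runs through the minimal primes of $H$.

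The cofinite ideals of $H$ have zero intersection. Indeed, given $h\neq0$, take a left ideal $\mathfrak{l}$ maximal among those not containing $h$. Then $H/\mathfrak{l}$ has an essential simple submodule, so it is finite-dimensional by (I) and (III), and $h$ does not annihilate it.

We also recall two general facts on Hopf algebras with bijective antipode. For any module $M$, the modules $H\otimes M$ and $M\otimes H$ are free. For a finite-dimensional module $X$, the functors $X\otimes-$ and $-\otimes X$ have left and right adjoints, given by tensoring with the duals of $X$. We write $X^*$ for the dual with action $(h\varphi)(x)=\varphi(S(h)x)$.

\subsection{Splitting off the locally finite part}\label{S3.2}
We introduce two classes of $H$-modules:
\begin{itemize}
\item $\mathscr{F}$ consists of the modules annihilated by some cofinite ideal;
\item $\mathscr{O}$ consists of the modules $N$ such that $\Ext^i_H(X,N)=0=\Ext^i_H(N,X)$ for all $i\ge0$ and all finite-dimensional modules $X$.
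\end{itemize}

\begin{lemma}\label{Lorth}
If $P$ is a prime ideal which is not cofinite, then every $Q(H/P)$-module belongs to $\mathscr{O}$.
\end{lemma}

\begin{proof}
Let $X$ be finite-dimensional. We first show that $\Ext^i_H(X,M)$ is finite-dimensional for every finitely generated module $M$; compare \cite{SZ}. By (IV), the functor $(-)^\vee=\RHom_H(-,H)$ is a duality between the bounded derived categories of finitely generated left and right modules. So
\[
\Ext^i_H(X,M)\simeq\Hom_{D(H^{\mathrm{op}})}(M^\vee,X^\vee[i]).
\]
The total cohomology of $X^\vee$ is finite-dimensional, since $\Ext^j_H(X,H)\simeq\Ext^j_H(k,H\otimes X^*)$ and $H\otimes X^*$ is free of finite rank. On the other hand, $M^\vee$ is represented by a bounded above complex of finitely generated free modules. The assertion follows.

Let $X'=\Hom_k(X,k)$ with its natural right module structure, and let $\Phi$ be one of the functors $\Ext^i_H(X,-)$, $\Tor_i^H(X',-)$. As $H$ is Noetherian, $\Phi$ commutes with direct limits, and $\Phi(H/P)$ is finite-dimensional in both cases. The center $Z$ of $H/P$ is a domain. It is infinite-dimensional, for otherwise it would be a field and $H/P$ would be finite-dimensional by (II). Hence some non-zero element of $Z$ annihilates $\Phi(H/P)$, and
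\[
\Phi(Q(H/P))=\Phi(H/P)\otimes_Z\operatorname{Frac}(Z)=0.
\]
Every $Q(H/P)$-module $N$ is a direct summand of a free one, so $\Phi(N)=0$. Finally, $\Ext^i_H(N,X)$ is the dual space of $\Tor_i^H(X',N)$.
\end{proof}

Let $\mathscr{D}$ be the class of modules of the form $M=F\oplus N$ with $F\in\mathscr{F}$ and $N\in\mathscr{O}$. Since $N$ has no non-zero finite-dimensional submodule, $F$ is the sum of all finite-dimensional submodules of $M$. Let $\pi_M:M\to M$ be the projection onto $F$ along $N$.

\begin{lemma}\label{Lsplit}
We have the following.
\begin{itemize}
\item[(1)] The projections $\pi_M$ are well defined, and they commute with all $H$-linear maps between modules in $\mathscr{D}$.
\item[(2)] $\mathscr{D}$ is closed under extensions.
\item[(3)] If $M\in\mathscr{D}$ and $X$ is finite-dimensional, then $X\otimes M\otimes X^*$ belongs to $\mathscr{D}$, and its projection is $\id\otimes\pi_M\otimes\id$.
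\end{itemize}
\end{lemma}

\begin{proof}
A module in $\mathscr{F}$ has a finite filtration in which each factor is a direct sum of copies of one finite-dimensional simple module. Such a direct sum is a direct summand of the corresponding direct product, the latter being a module over a simple Artinian quotient of $H$. Therefore
\[
\Ext^i_H(F,N)=0=\Ext^i_H(N,F),\quad F\in\mathscr{F},\ N\in\mathscr{O},\ i\ge0.
\]
The case $i=0$ gives (1). By the case $i=1$, an extension of $F\oplus N$ by $F'\oplus N'$ is the direct sum of an extension of $F$ by $F'$ and an extension of $N$ by $N'$. The class $\mathscr{O}$ is clearly closed under extensions. So is $\mathscr{F}$, because a product of cofinite ideals of a Noetherian algebra is cofinite. This gives (2).

If a cofinite ideal $I$ annihilates $F$, then $X\otimes F\otimes X^*$ is a module over the finite-dimensional algebra $\End(X)\otimes H/I\otimes\End(X^*)$, through which $H$ acts. So it belongs to $\mathscr{F}$. The adjunctions recalled in Section \ref{S3.1} are between exact functors, and hence extend to $\Ext$ groups. They show that $\mathscr{O}$ is stable under tensoring with finite-dimensional modules on either side. This gives (3).
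\end{proof}

For a finite-dimensional module $V$, let $H$ act on $Q\otimes V$ by
\begin{equation}\label{Eadj}
h\triangleright(q\otimes v)=h_{(1)}\,q\,S(h_{(3)})\otimes h_{(2)}v.
\end{equation}

\begin{prop}\label{PQV}
The module $Q\otimes V$ belongs to $\mathscr{D}$.
\end{prop}

\begin{proof}
By refining the chain of powers of the radical, choose a finite chain of two-sided ideals from $0$ to $Q$ such that each factor $T$ is annihilated on the right by a maximal ideal $\mathfrak{m}$ of $Q$. This filters $Q\otimes V$ by submodules, with factors $T\otimes V$.

Fix one factor, and let $L$ be the center of $Q/\mathfrak{m}$. The right $Q/\mathfrak{m}$-module $T$ is finitely generated, so $T$ is finite-dimensional over the field $L$ by (II). Right multiplication by $L$ on $T$ commutes with both the left and the right multiplication by $Q$. Hence \eqref{Eadj} makes $T\otimes V$ into an $H\otimes L$-module of finite dimension over $L$.

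Let $U$ be a composition factor of this $H\otimes L$-module, and let $P$ be its annihilator in $H$. For each ideal $\mathfrak{a}$ of $H$, the subspace $\mathfrak{a}U$ is an $H\otimes L$-submodule, so it is $0$ or $U$. Thus $P$ is prime. A non-zero central element of $H/P$ acts on $U$ as a non-zero $H\otimes L$-endomorphism, hence bijectively. So $U$ is a $Q(H/P)$-module. It belongs to $\mathscr{F}$ if $P$ is cofinite, and otherwise to $\mathscr{O}$ by Lemma \ref{Lorth}. Now apply Lemma \ref{Lsplit} (2).
\end{proof}

\subsection{Construction of the Yetter--Drinfeld module}\label{S3.3}
For a finite-dimensional module $X$ with structure map $\rho_X:H\to\End(X)$, put
\[
\Delta_X=(\rho_X\otimes\id)\circ\Delta:H\to\End(X)\otimes H.
\]
Part 1 of the next lemma is an instance of the extension of Hopf actions to Artinian quotient rings, due to Skryabin and Van Oystaeyen \cite{SV}. Part 2 is a standard argument with denominators; compare \cite[Lemma 3.1]{HTWZ}.

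\begin{lemma}\label{Linv}
We have the following.
\begin{itemize}
\item[(1)] $\Delta_X$ extends uniquely to an algebra map $\Delta_X:Q\to\End(X)\otimes Q$.
\item[(2)] If $q\in Q$ satisfies $\Delta_X(q)=\id_X\otimes q$ for every finite-dimensional $X$, then $q\in k$.
\end{itemize}
\end{lemma}

\begin{proof}
(1)\ Let $c\in H$ be a non-zero-divisor. It acts injectively on the free module $X\otimes H$, and this action is the right $H$-linear operator $\Delta_X(c)$. By exactness of localization, $\Delta_X(c)$ acts injectively on the right $Q$-module $X\otimes Q$, which has finite length. So $\Delta_X(c)$ is a unit of $\End_Q(X\otimes Q)=\End(X)\otimes Q$. The universal property of $Q$ gives the extension.

(2)\ The left ideal $\mathfrak{d}=\{\,h\in H\mid hq\in H\,\}$ is non-zero. For $h\in\mathfrak{d}$ we have $\Delta_X(hq)=\Delta_X(h)(\id_X\otimes q)$ for all $X$. The kernels of the $\rho_X$ have zero intersection, so
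\begin{equation}\label{Edenom}
\Delta(hq)=h_{(1)}\otimes h_{(2)}q\quad\text{in}\ H\otimes Q.
\end{equation}
The left-hand side lies in $H\otimes H$, whence $\Delta(\mathfrak{d})\subset H\otimes\mathfrak{d}$. From $h=h_{(1)}\varepsilon(h_{(2)})$ we see that $\varepsilon(\mathfrak{d})\ne0$. Choose $h\in\mathfrak{d}$ with $\varepsilon(h)=1$, and apply $x\otimes y\mapsto S(x)y$ to \eqref{Edenom}. The result is $\varepsilon(hq)=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose $v_0\in V$ with $f(v_0)=1$. By Proposition \ref{PQV} we can define
\[
y=\pi_{Q\otimes V}(1\otimes v_0).
\]
We claim that $y\in1\otimes V$. For a finite-dimensional module $X$, identify $\End(X)$ with $X\otimes X^*$, and consider
\[
\Delta_X\otimes\id_V:Q\otimes V\to\End(X)\otimes Q\otimes V\simeq X\otimes(Q\otimes V)\otimes X^*.
\]
Under this identification the action on the target is
\[
h\cdot(\varphi\otimes q\otimes v)=\rho_X(h_{(1)})\,\varphi\,\rho_X(S(h_{(5)}))\otimes h_{(2)}\,q\,S(h_{(4)})\otimes h_{(3)}v.
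\]
Since $\Delta_X$ is an algebra map, $\Delta_X\otimes\id_V$ is $H$-linear. Lemma \ref{Lsplit} (1) and (3) now give
\[
(\Delta_X\otimes\id_V)(y)=\id_X\otimes\pi_{Q\otimes V}(1\otimes v_0)=\id_X\otimes y.
\]
Applying Lemma \ref{Linv} (2) to the coordinates of $y$ in a basis of $V$, we obtain $y=1\otimes v$ for some $v\in V$, as claimed.

The map $\id\otimes f:Q\otimes V\to Q\otimes k$ is $H$-linear, and it sends $1\otimes v_0$ to $1\otimes1$. The latter spans a trivial submodule, so it is fixed by $\pi_{Q\otimes k}$. By Lemma \ref{Lsplit} (1) we have $f(v)=1$.

Put $Y=H\triangleright y\subset H\otimes V$. It is finite-dimensional, because $y$ is annihilated by a cofinite ideal. The action \eqref{Eadj} and the coaction $\delta=\Delta\otimes\id_V$ make $H\otimes V$ a Yetter--Drinfeld module, since
\[
\delta(h\triangleright(a\otimes u))=h_{(1)}a_{(1)}S(h_{(5)})\otimes h_{(2)}a_{(2)}S(h_{(4)})\otimes h_{(3)}u
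\]
for $a\in H$, $u\in V$. In particular
\begin{equation}\label{Ecoact}
\delta(h\triangleright y)=h_{(1)}S(h_{(3)})\otimes(h_{(2)}\triangleright y),
\end{equation}
so $Y$ is a Yetter--Drinfeld submodule. Let $g:Y\to V$ be the restriction of $\varepsilon\otimes\id_V$. Then $g(h\triangleright y)=hv$. Thus $g$ is $H$-linear and $(f\circ g)(h\triangleright y)=\varepsilon(h)$. The map $f\circ g$ is therefore surjective, and it is colinear by \eqref{Ecoact}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{Sec4}

\subsection{A criterion for regularity}\label{S4.1}
Let $H$ be a Hopf algebra and $r\ge1$. Choose an exact sequence
\begin{equation}\label{Eres}
0\to\Omega\to P_{r-1}\to\dots\to P_0\to k\to0
\end{equation}
with all $P_i$ projective, and let $\eta\in\Ext^r_H(k,\Omega)$ be its class.

\begin{prop}\label{Pcrit}
Assume that $H$ is involutory and $\operatorname{char}k=0$. Suppose that there is a surjective morphism $p:Y\to k$ in $\YD$ such that $p^*\eta=0$ in $\Ext^r_H(Y,\Omega)$. Then $H$ is regular.
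\end{prop}

\begin{proof}
Let $W=\operatorname{Ker}p$, and let $\xi:k\to W[1]$ be the class of \eqref{Eext}. We have the distinguished triangle $W\to Y\to k\to W[1]$. Since $\eta\circ p=0$, there is a morphism $\eta':W[1]\to\Omega[r]$ such that $\eta=\eta'\circ\xi$. For $n=\dim Y$, Theorem \ref{T2} gives
\[
\eta^{\otimes n}=(\eta')^{\otimes n}\circ\xi^{\otimes n}=0.
\]

Up to sign, $\eta^{\otimes n}$ is the Yoneda product of the classes $\eta\otimes\Omega^{\otimes j}$, $0\le j<n$. It is thus the class of the exact sequence
\[
0\to\Omega^{\otimes n}\to P'_{rn-1}\to\dots\to P'_0\to k\to0
\]
obtained by tensoring \eqref{Eres} with these $\Omega^{\otimes j}$ and splicing. The middle terms are the modules $P_i\otimes\Omega^{\otimes j}$, which are projective. Hence, for any module $M$, each element of $\Ext^{rn}_H(k,M)$ is the image of $\eta^{\otimes n}$ under some map $\Omega^{\otimes n}\to M$. So $\Ext_H^{rn}(k,-)=0$, and $k$ has a projective resolution of length less than $rn$.

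Tensoring this resolution with an arbitrary module gives a projective resolution of that module, as observed in \cite[Section 2.4]{LL}. So the left global dimension is finite. The right one is the same, since $S$ is an anti-automorphism.
\end{proof}

\subsection{Vanishing of local cohomology}\label{S4.2}
Let $H$ be a Noetherian PI Hopf algebra, and let $d$ be its classical Krull dimension, which is finite by (I). For a module $M$ put
\[
\Gamma^i(M)=\varinjlim_I\Ext^i_H(H/I,M),
\]
where $I$ runs through the cofinite ideals. The $\Gamma^i$ are the right derived functors of $\Gamma^0$, which assigns to $M$ the sum of its finite-dimensional submodules. They commute with direct limits, and they vanish on $\mathscr{O}$. The next lemma is the analogue of Grothendieck's vanishing theorem, with the usual proof.

\begin{lemma}\label{Lvanish}
We have $\Gamma^i(M)=0$ for all modules $M$ and all $i>d$.
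\end{lemma}

\begin{proof}
Suppose first that $M$ is locally finite, i.e., $M=\Gamma^0(M)$. Its injective hull has essential socle, so it is locally finite by (I) and (III). Thus $M$ has an injective resolution by locally finite modules, and $\Gamma^i(M)=0$ for $i>0$.

We now prove by induction on $e\ge0$ that $\Gamma^i(M)=0$ for $i>e$, whenever $M$ is annihilated by an ideal $\mathfrak{a}$ such that $H/\mathfrak{a}$ has classical Krull dimension at most $e$. Some finite product of primes containing $\mathfrak{a}$ lies in $\mathfrak{a}$. By filtering $M$ we may therefore suppose that $\mathfrak{a}=P$ is prime. If $P$ is cofinite, the first paragraph applies.

Otherwise $P$ is not maximal by (I), so $e\ge1$. Consider the exact sequence
\[
0\to M'\to M\to Q(H/P)\otimes_{H/P}M\to M''\to0.
\]
Every element of $M'$ and of $M''$ is annihilated by a non-zero central element of $H/P$. So both modules are directed unions of submodules annihilated by ideals strictly containing $P$. By induction, $\Gamma^i(M')=\Gamma^i(M'')=0$ for $i>e-1$. All the $\Gamma^i$ vanish on $Q(H/P)\otimes_{H/P}M$ by Lemma \ref{Lorth}. For $i>e$ it follows that $\Gamma^i(M/M')\simeq\Gamma^{i-1}(M'')=0$, and hence $\Gamma^i(M)=0$.
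\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $r=d+1$ in \eqref{Eres}. By Lemma \ref{Lvanish}, the class
\[
\eta\in\Ext^{d+1}_H(k,\Omega)=\Ext^{d+1}_H(H/\operatorname{Ker}\varepsilon,\ \Omega)
\]
has zero image in $\Gamma^{d+1}(\Omega)$. So there is a cofinite ideal $I\subset\operatorname{Ker}\varepsilon$ such that the projection $f:H/I\to k$ satisfies $f^*\eta=0$. By Theorem \ref{T3} there are $Y\in\YD$ and an $H$-linear map $g:Y\to H/I$ such that $p=f\circ g$ is a surjective morphism of $\YD$. Then $p^*\eta=g^*f^*\eta=0$, and Proposition \ref{Pcrit} proves Condition (a).

The remaining assertions are known consequences of (a). The global dimension, being finite, equals the injective dimension of $H$. This equals the Gelfand--Kirillov dimension by \cite[Theorems 0.1 and 0.2]{WZ2}. Finally, by \cite{WZ2} combined with the results of Stafford and Zhang \cite{SZ}, a regular affine Noetherian PI Hopf algebra is a finite direct product of prime algebras and is a finite module over its center; see \cite[Section 4.3, Corollary]{B}. This gives Conditions (b) and (c).
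\end{proof}

\end{document}
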